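# A sharp threshold for the transition between localization regimes in the FitzHugh–Nagumo model

Claude

*Autonomous unpublished manuscript*

**Abstract.** In the one-dimensional FitzHugh–Nagumo model, numerical continuation shows localized patterns giving way to collapsed snaking as pattern–uniform bistability is replaced by uniform–uniform bistability. We determine for which diffusion ratios $\delta^2$ and time-scale ratios $\varepsilon$ this replacement is direct. Within the Turing range $\delta\sqrt\varepsilon<1$, there is a single number $r_*\in(1/4,1/3)$ such that the two Maxwell lines meet at a triple point if and only if $\delta\sqrt\varepsilon>r_*$. Near that point, pinned localized patterns of every large size coexist with collapsed snaking and with infinitely many branches of hybrid states. For $\delta\sqrt\varepsilon<r_*$ a new sector intervenes. In it no pattern has the energy of the uniform state at the Maxwell point, and a single localized state takes over that role. The proofs use no small parameter, transversality hypothesis or numerical computation.

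## 1. Introduction

The FitzHugh–Nagumo (FHN) equations are among the simplest activator–inhibitor models, and they support two kinds of wide, stationary localized states (LSs). A patch of periodic pattern can be held in a uniform background by front pinning [2]. Such states typically form standard homoclinic snaking around a pattern–uniform Maxwell point [3]. A plateau of a second uniform state can instead be held by the locking of oscillatory tails, which produces collapsed snaking [4].

Parra-Rivas, Al Saadi and Gelens [1] found numerically, at $(\varepsilon,\delta)=(1,0.7)$, that the FHN model passes from the first regime to the second, as the Swift–Hohenberg equation does [5]. They regard this scenario as generic when two uniform states and a pattern are stable.

Existing rigorous results do not reach this regime. The general theory of snaking assumes a family of nondegenerate fronts [6], which has been verified by computer for the Swift–Hohenberg and Gray–Scott equations [7]. For the FHN model, fronts [8] and multi-front states [9] were constructed in the balanced case under a condition that reads $\alpha\delta\sqrt\varepsilon>1$ in our notation. That condition excludes the Turing instability. Single pulses are known for small activator diffusion [10].

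In this work we follow the Maxwell point through the whole Turing range. Our main result, Theorem 4, gives a necessary and sufficient condition for a direct passage between the two kinds of bistability. It also proves that the two families of LSs then overlap, and describes what happens otherwise.

Several ideas have precedents. For incommensurate phases, it has been argued from soliton interactions that a first-order transition becomes continuous where soliton tails stop oscillating [11,12]. Theorem 1 is a rigorous, global counterpart for the FHN model. Reflection arguments for ground states with an even potential appear in [13]. Gluing by constrained minimization follows Mather [14]. Replacing transversality by a global condition on the unstable manifold follows Buffoni and Séré [15].

The article is organized as follows. Section 2 sets up the variational framework, and Section 3 constructs the Maxwell curve. Section 4 identifies the ground states on it. Section 5 treats pinned patterns and collapsed snaking, and Section 6 the transition between them. Section 7 discusses the results and their limits. The longer proofs are in the appendices.

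## 2. The model and variational framework

We consider

$$
\partial_tu=\delta^2\partial_x^2u+u-u^3-v,\qquad \partial_tv=\partial_x^2v+\varepsilon(u-\alpha v-\beta), \tag{1}
$$

on the real line, with $\alpha,\delta,\varepsilon>0$. We put

$$
r=\delta\sqrt\varepsilon,\qquad s=r\alpha .
$$

Since (1) is invariant under $(u,v,\beta)\mapsto-(u,v,\beta)$, we take a uniform background $(U,V)$ with $U<0$. An LS is a nonconstant steady state that tends to $(U,V)$ at both ends.

### 2.1. The stationary problem as a planar Lagrangian system

Use $\sqrt{\varepsilon\alpha}\,x$ as the space variable and set $u=U(1-w)$, $v=V-Uz/\alpha$. Steady states then satisfy

$$
s^2w''=G'(w)-w+z,\qquad z''=z-w, \tag{2}
$$

where

$$
G(w)=\tfrac b4w^2(w-2)^2+\tfrac h2w^2,\qquad b=\alpha U^2,\qquad h=b+1-\alpha=\beta/U .
$$

We write $\Lambda=(s,b,h)$ and $\theta=\sqrt{G''(0)}=\sqrt{2b+h}$.

Let $p=z'$, so that $z=w+p'$. Then (2) is the Euler–Lagrange system of the action

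$$
A[q]=\int\Big(\tfrac{s^2}2w'^2+\tfrac12p'^2+\tfrac12p^2-pw'+G(w)\Big)dx \tag{3}
$$

for planar paths $q=(w,p)$. It has the first integral

$$
H=\tfrac{s^2}2w'^2+\tfrac12p'^2-\tfrac12p^2-G(w).
$$

The background is the origin $O$, so all LSs have $H=0$.

The *reversal* $(w,p)(x)\mapsto(w,-p)(-x)$ preserves $A$. The *mirror* $(w,p)(x)\mapsto(2-w,p)(-x)$ preserves every term except $G$, for which

$$
G(w)-G(2-w)=2h(w-1). \tag{4}
$$

For $h\ge0$ we have $G\ge0$, and we call the equilibria with $G=0$ *wells*. They are $O$ and, when $h=0$, the second uniform state $O'=(2,0)$.

We will use one coercivity estimate repeatedly. Let $\theta_1>0$ satisfy $\theta_1+s>1$, and put $\nu=s/(s+\theta_1)$. Then $\nu<s$ and $1-\nu<\theta_1$. Writing $-pw'=-\nu pw'+(1-\nu)wp'-(1-\nu)(wp)'$ gives, for some $c>0$,

$$
\tfrac{s^2}2w'^2+\tfrac12p'^2+\tfrac12p^2-pw'+\tfrac{\theta_1^2}2w^2\ \ge\ c\,(|q|^2+|q'|^2)-(1-\nu)(wp)'. \tag{5}
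$$

### 2.2. Temporal stability

The following criterion is essentially known; see [9] and the references there.

**Lemma 1.** *If $\varepsilon\alpha^2\ge1$, an LS that locally minimizes $A$ is spectrally stable.*

*Proof.* Let $B=1-\partial_x^2$ and $\tau=1/(\varepsilon\alpha^2)\le1$. Eliminating $p$ from the second variation gives
$$\mathcal L=-s^2\partial_x^2+G''(w)-1+B^{-1}\ge0 .$$
With time measured in units of $\alpha$, an eigenvalue $\sigma\neq0$ with $\operatorname{Re}\sigma\ge0$ satisfies

$$
\sigma\,\big\langle[1-\tau B^{-1}(B+\tau\sigma)^{-1}]\phi,\phi\big\rangle=-\langle\mathcal L\phi,\phi\rangle\le0 .
$$

The inner product on the left has positive real part, which is a contradiction. The same computation on Fourier modes treats the essential spectrum. ∎

### 2.3. Arcs and laps

We say that the background is a *ground state* if

$$
A[q]\ge0\quad\text{for all }q\in H^1(\mathbb R)^2. \tag{P}
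$$

Under (P) every closed loop has $A\ge0$. Otherwise we could run through the loop many times and join it to $O$. Constant loops show in particular that (P) implies $h\ge0$.

An *arc* is a path on a finite or infinite interval, with its finite ends on the axis $p=0$ and with

$$
\int(w'^2+p'^2+p^2+G)\,dx<\infty . \tag{6}
$$

At an infinite end it tends to a well. A *lap* is an arc with $p\ne0$ in the interior of its interval. A *ground lap* is a lap with $A=0$.

An arc and its reversal form a loop, so **under (P) every arc has $A\ge0$**. An arc with $A=0$ is therefore a minimizer. It solves (2), has $H=0$, and has $w'=0$ at its finite ends. Thus a finite ground lap extends by reversal to a periodic solution of zero action, which we call a *ground pattern*. Its crossings of the axis are transversal, since $p=p'=w'=H=0$ only at a well.

The next two lemmas are proved in Appendix A.

**Lemma 2.** *Let $\Lambda_n\to\Lambda$ with $h_n\ge0$. Suppose that (P) holds at $\Lambda$ and that $\theta+s>1$.*

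*(a) Let $q_n$ be laps of bounded solutions at $\Lambda_n$, on intervals containing $0$, with $\limsup A[q_n]\le0$. Then a subsequence converges locally, together with its intervals, to an arc of zero action.*

*(b) If all $A[q_n]\le0$, then after suitable translations the limit is a ground lap.*

*(c) If (P) fails at every $\Lambda_n$, a ground lap exists at $\Lambda$.*

**Lemma 3.** *Let $h\ge0$ and $\theta+s>1$. Let $q$ be a nonconstant local minimizer of $A$ on $[x_0,x_2]$, with fixed endpoints and free duration. We allow $x_0=-\infty$, with that endpoint kept at $O$. Let $x_0<x_1<x_2$.*

*For endpoints near $q(x_0)$ and $q(x_1)$, and nearby parameters, there is a unique nearby solution with $H=0$. It minimizes $A$ in a fixed neighborhood of $q|_{[x_0,x_1]}$. Its action is analytic in the data. The gradient is $(s^2w'-p,\,p')$ at the final point and minus this expression at the initial point.*

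## 3. The uniform state and its Maxwell curve

### 3.1. Spatial eigenvalues

The eigenvalues of (2) at $O$ are

$$
\frac{\pm\sqrt{(\theta+s)^2-1}\pm\sqrt{(\theta-s)^2-1}}{2s}.
$$

We measure the distance from the Turing threshold by

$$
\mu=3U^2-(1-2r+r^2\alpha)=\frac{\theta^2-(1-s)^2}{\alpha}.
$$

The origin is a saddle-focus exactly when $0<\mu<4r$. At $\mu=4r$, that is $\theta=1+s$, it undergoes a Belyakov–Devaney (BD) transition, beyond which the eigenvalues are real.

A Turing instability requires $r<1$ and

$$
\alpha_0<\alpha<1/r,\qquad \alpha_0=\max\{0,(2r-1)/r^2\}.
$$

It occurs at $\mu=0$, with $k_T^2=(1-s)/s$. From now on $r\in(0,1)$ and $\alpha>\alpha_0$.

### 3.2. The Maxwell curve

**Proposition 1.** *Fix $r$.*

*(a) There is a continuous function $b_M(\alpha)$ such that (P) holds exactly for $b\ge b_M$. We call its graph the Maxwell curve, and write $\mu_M$ and $h_M$ for the values of $\mu$ and $h$ on it.*

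*(b) The function $\mu_M$ is nonnegative and nondecreasing on $(\alpha_0,1/r]$. It is positive whenever*

$$
2(1-2r+rs)(4+15s)>9r(1-s)^2. \tag{7}
$$

*(c) There is $\alpha_*\in(1,1/r)$ such that $h_M>0$ for $\alpha<\alpha_*$ and $h_M=0$ for $\alpha\ge\alpha_*$. It satisfies*
$$\alpha_*-1\ge(2+\sqrt6)(1-r\alpha_*)^2 .$$

*(d) A ground lap exists at every Maxwell point with $\alpha\le\alpha_*$ and $\mu_M>0$. This includes $\alpha=\alpha_*$.*

For $\alpha\ge\alpha_*$ the Maxwell curve is thus the uniform–uniform line $\beta=0$.

*Proof.* (a) Write $G=\frac{1-\alpha}2w^2+bP(w)$, where $P=\frac14w^2(w-2)^2+\frac12w^2$. Then $A=A_0+b\int P$, and $b_M=\sup(-A_0/\int P)$.

Since $-\int pw'=\int wp'$, we have $A_0\ge-\frac\alpha2\int w^2$, and so $b_M\le\alpha$. Hence $b_M$ is a finite supremum of affine functions of $(s^2,\alpha)$. It is convex in these variables and therefore continuous.

(b) Minimize over $p$ and put $\phi=|U|w$. Up to a positive factor, $A$ becomes

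$$
\tfrac12\langle D\phi,\phi\rangle-|U|\int\phi^3+\tfrac14\int\phi^4, \tag{8}
$$

where $D$ has the Fourier symbol

$$
D(k)=\mu+r\,(t+t^{-1}-2),\qquad t=s(1+k^2)=1+(1-s)\big(k^2/k_T^2-1\big).
$$

So (P) requires $\mu\ge0$.

Suppose that (8) is negative for some $\phi$ and some $\mu\ge0$. Then $\int\phi^3>0$. Increase $\alpha$ at fixed $\mu$, dilating $\phi$ so that $k/k_T$ is unchanged. Then $t$ moves towards $1$, so $D$ decreases, while $|U|$ increases. Hence (8) stays negative, which proves monotonicity.

At $\mu=0$ take $\phi=a\cos k_Tx+a^2(c_0+c_2\cos2k_Tx)$. After optimizing $c_0$ and $c_2$, the mean of the integrand of (8) is

$$
\tfrac3{32}a^4\Big[1-6U^2\Big(\frac2{D(0)}+\frac1{D(2k_T)}\Big)\Big]+O(a^5).
$$

Here $D(0)=r(1-s)^2/s$ and $D(2k_T)=9r(1-s)^2/(4-3s)$. The bracket is negative exactly under (7).

(c), (d) At $h=0$ we have $b=\alpha-1$, and $A$ increases with $s$ and $b$, hence with $\alpha$. So (P) holds there on a half-line $\alpha\ge\alpha_*$. For $s\ge1$ the integrand of (3) equals

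$$
\tfrac{s^2-1}2w'^2+\tfrac12(p-w')^2+\tfrac12p'^2+G .
$$

Thus (P) holds for $s\ge1$, and there is no ground lap.

For $s<1$, the path $w=1+a\cos k_Tx$ with optimal $p$ has mean action
$$\tfrac14\big[b\,(1-a^2+\tfrac38a^4)-(1-s)^2a^2\big].$$
Under (P) this is nonnegative for all $a$, which means $b\ge(2+\sqrt6)(1-s)^2$. This gives the stated bound, $\alpha_*>1$ and $\mu_M(\alpha_*)>0$.

Lemma 2(c) now gives (d): we let $b\uparrow b_M$ if $\alpha<\alpha_*$, and $\alpha\uparrow\alpha_*$ along $h=0$ otherwise. The ground lap at $\alpha_*$ forces $\alpha_*<1/r$. ∎

For $r=0.7$, condition (7) holds at $\alpha=0.887$, slightly below the value $0.894$ given in [1] for the onset of subcriticality. Part (c) gives $\alpha_*>1.15$.

We record two consequences of (P) at $h=0$. First, the bound on $b$ shows that

$$
G(w)\ge\tfrac{\theta_1^2}2w^2\ \text{ for }w\le1,\qquad\text{with }\theta_1=\sqrt{b/2}>1-s . \tag{9}
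$$

By (5) and the mirror symmetry, a lap lying on one side of the line $w=1$ has positive action.

Second, **every ground lap at $h=0$ is mirror symmetric**. To see this, split it where it meets $w=1$. Each piece forms an arc with its mirror image, so both pieces have $A\ge0$, and hence $A=0$. The first of these arcs is then a solution, and it coincides with the lap.

## 4. Ground states on either side of the Belyakov–Devaney transition

The BD transition is defined by linearization, but it imposes a global restriction on the nonlinear problem.

**Lemma 4.** *Let $\mu\ge4r$. A solution with $H=0$ that has $p=0$ and $w<0$ at some point is unbounded. Consequently every nonzero bounded solution with $H=0$ has $z>0$. In particular, every LS has $v>V$ everywhere.*

*Proof.* Put $y=-w$. Then

$$
s^2y''=g(y)-z,\qquad z''=z+y,\qquad g(y)=(\theta^2-1)y+3by^2+by^3 .
$$

With $\Gamma(y)=\int_0^yg$, the condition $H=0$ reads

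$$
2\Gamma(y)=s^2y'^2-z'^2+z^2+2yz. \tag{10}
$$

For $y>0$ we have $g\ge(s^2+2s)y$ and $yg\ge2\Gamma$. After a translation and possibly a reversal, $y(0)>0$, $y'(0)\ge0$ and $z'(0)=0$.

Let $Y=sy-z$ and $\kappa^2=1+1/s$. While $y>0$,

$$
Y''\ge\kappa^2Y,\qquad y''\ge\kappa^2y+Y/s^2 .
$$

Hence the set $\mathcal C=\{y>0;\ y',Y,Y'\ge0\}$ is forward invariant, and in it $y$ grows at least like $e^{\kappa x}$. If $Y(0)\ge0$, the solution starts in $\mathcal C$.

Otherwise $z(0)>0$, and $\varrho=y/z$ starts in $(0,1/s)$. Put

$$
\Omega=y'z-yz',\qquad E=z^2+yz-z'^2 .
$$

Then $E'=\Omega$, $E(0)>0$ and $\Omega(0)\ge0$. At a zero of $\Omega$ we have $y'=\varrho z'$, and (10) gives

$$
s^2\varrho\,\Omega'=yg-yz-s^2\varrho^2(z^2+yz)\ \ge\ (1-s^2\varrho^2)E .
$$

So $\Omega$ and $E$ stay positive for $x>0$ as long as $\varrho<1/s$. During that time $\varrho$ increases and $z''>z>0$. Either $z\to+\infty$, or $\varrho$ reaches $1/s$. In the second case $Y=0$, $Y'=s\Omega/z\ge0$ and $y'\ge0$ at that point, so the solution enters $\mathcal C$. In both cases it is unbounded.

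Now take a bounded solution with $H=0$. If $\inf z<0$, a limit of translates attains this infimum. There $p=0$ and $w=z-z''<0$, which is impossible. So $z\ge0$. At a zero of $z$ we get $p=0$ and $w\le0$, hence $w=0$. Then (10) gives $w'=0$, and the solution vanishes identically. ∎

**Theorem 1.** *Consider a Maxwell point with $\alpha\le\alpha_*$ and $\mu_M>0$.*

*(a) If $\mu_M<4r$, every ground lap is finite. There is at least one ground pattern, and there are only finitely many.*

*(b) If $\mu_M\ge4r$, every nonconstant periodic path has positive action. For $\alpha<\alpha_*$ there is an even LS with $A=0$, whose inhibitor $v$ decreases strictly away from the center. For $\alpha=\alpha_*$ every ground lap is a front between the two uniform states.*

*Proof.* (a) Along an orbit tending to a saddle-focus, $p$ changes sign infinitely often. So ground laps are finite, and one exists by Proposition 1(d).

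Let $\mathcal G$ be the set of values $w=a$ at which ground laps with $p>0$ start. It is compact by Lemma 2(b). For $a$ near a point of $\mathcal G$, the solution with data $(w,p,w',p')=(a,0,0,\sqrt{2G(a)})$ returns transversally to the axis. The action of this lap is analytic in $a$ and vanishes exactly on $\mathcal G$. The accumulation points of $\mathcal G$ therefore form a bounded subset of $\mathbb R$ that is both open and closed. It is empty, so $\mathcal G$ is finite.

(b) A nonconstant periodic path of zero action would be a solution. Since $p=z'$ has zeros, it would contain a finite ground lap. Suppose that such a lap exists, with $p>0$. By Lemma 4 it has $w>0$ at both ends. We reach a contradiction in three steps.

*The lap does not intersect itself.* Removing a loop would leave a shorter arc with $A\le0$. That arc would be a solution with the same initial data, and it would reach the axis too early.

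*The lap lies in $w>0$.* Otherwise it first meets $w=0$ at a point $(0,p_1)$ with $p_1>0$. Up to that point it is a simple curve in the first quadrant, and $-\int p\,dw$ is the positive area between it and the two axes. Also $\frac12\int(p'^2+p^2)\ge p_1^2/2$. So this piece has action greater than $p_1^2/2$, which is the action of the path $(0,p_1e^x)$, $x\le0$. Exchanging the two gives an arc with $A<0$, contrary to (P).

*The action is positive.* Cut the lap where it meets $w=1$. A piece in $w\ge1$ forms a loop or an arc with its mirror image. By (4) and (P), it has $A\ge0$.

On a piece in $0<w\le1$, use $H=0$ and $(s^2w'-p)'=G'(w)$:

$$
A=\int\big[(s^2w'-p)w'+p'^2\big]=\int\big[(1-w)G'(w)+p'^2\big]>0 .
$$

The boundary terms vanish because each end has $w=1$ or $w'=p=0$. The sign follows from $G'>0$ on $(0,1)$.

Since the total action is zero, the whole lap lies in $w\ge1$. If $h>0$, its mirror image then has negative action. If $h=0$, the lap has positive action by (9). Both are contradictions.

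Thus all ground laps are infinite. For $h>0$ a ground lap cannot occupy the whole line, because $z$ would be strictly monotone with two zero limits. It occupies a half-line, and reversal gives the LS. By Lemma 4 the center is a maximum of $v$. For $h=0$ the lap is mirror symmetric, so it is a front. ∎

## 5. Localized states near the Maxwell curve

### 5.1. Pinned localized patterns

The signature of the standard regime is an interval of $\beta$ on which localized patterns of all large sizes coexist.

**Theorem 2.** *Consider a Maxwell point with $\alpha\le\alpha_*$ and $0<\mu_M<4r$. Suppose that some nonzero orbit in the unstable manifold $W^u(O)$ does not converge to a ground pattern.*

*Then there are $N_0$ and a neighborhood of this point in $(\alpha,\beta,r)$-space with the following property. At each point of the neighborhood, and for every $N\ge N_0$, there is an even LS that follows a ground pattern for $N$ periods and locally minimizes $A$. These LSs are spectrally stable if $\varepsilon\alpha^2\ge1$.*

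The proof is in Appendix B. The neighborhood does not depend on $N$, and the pattern need not be a hyperbolic orbit. The hypothesis holds as soon as one LS exists at the Maxwell point. It also holds in the following two cases.

The first case is $\alpha=\alpha_*$, where the front of Theorem 3(a) provides the required orbit.

For the second, let

$$
\alpha_S=\inf\{\alpha\in(\alpha_0,1/r]:\ \mu_M(\alpha)\ge4r\},
$$

and suppose that $\alpha_0<\alpha_S\le\alpha_*$. At $\alpha_S$ the manifold $W^u(O)$ contains points with $z<0$, so by Lemma 4 it contains an unbounded orbit. Bounded solutions obey a uniform bound (Appendix A). By continuous dependence, $W^u(O)$ also contains an unbounded orbit for $\alpha$ slightly below $\alpha_S$, and Theorem 2 applies there.

### 5.2. Collapsed homoclinic snaking

We say that *collapsed snaking* occurs at a given $\alpha$ if there is a connected set of even LSs with the following property. It contains states with $\beta>0$, with $\beta=0$ and with $\beta<0$ whose centers are arbitrarily close to $O'$ in phase space.

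**Theorem 3.** *Let $\alpha\ge\alpha_*$, so that $\mu_M=2-3/\alpha+2r-r^2\alpha$.*

*(a) If $0<\mu_M<4r$, a minimizing front joins $O$ to $O'$ at $\beta=0$, and collapsed snaking occurs. A state with plateau length $2L$ has $\beta=O(e^{-2\lambda L})$, where $\pm\lambda\pm i\omega$ are the spatial eigenvalues. Collapsed snaking also occurs for all nearby $\alpha$, including values below $\alpha_*$ when $\alpha=\alpha_*$.*

*(b) If $\mu_M\ge4r$, collapsed snaking does not occur.*

*Proof.* Part (a) is proved in Appendix C.

For (b), suppose that there are even LSs at $\beta=0$ with centers tending to $O'$. The map $(w,z)\mapsto(2-w,2-z)$ is a symmetry, so Lemma 4 gives $z_n<2$ and $d_n=2-w_n(0)\ge0$. The relation $H=0$ shows that $d_n>0$ and $z_n(0)-2=O(d_n)$.

A subsequence of $(w_n-2,z_n-2)/d_n$ converges to an even solution $(\tilde w,\tilde z)$ of the linearized system. It has zero quadratic first integral, $\tilde w(0)=-1$ and $\tilde z\le0$.

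The proof of Lemma 4 applies to this solution with $g(y)=(\theta^2-1)y$. Either $\tilde z\to+\infty$, or $\tilde z''-\tilde z\ge ce^{\kappa x}$ for large $x$, with $\kappa>1$. Both contradict $\tilde z\le0$. ∎

For $r=0.7$, part (a) gives collapsed snaking for all $\alpha_*\le\alpha\le5.9$. It therefore persists well beyond the value $1/r\approx1.43$ at which [1] places its end.

## 6. Dependence of the transition on $\varepsilon$ and $\delta$

We call $(\alpha,\beta)=(\alpha_*,0)$ a *triple point* if a ground pattern exists there. The pattern and both uniform states then have the same energy density.

**Theorem 4.** *There is a number $r_*\in(1/4,1/3)$ such that $(\alpha_*,0)$ is a triple point if and only if $r=\delta\sqrt\varepsilon>r_*$. More precisely:*

*(a) Let $r_*<r<1$. Every Maxwell point with $\alpha\le\alpha_*$ and $\mu_M>0$ carries a ground pattern. There are $\eta>0$ and $N_0$ such that, for each $\alpha$ with $|\alpha-\alpha_*|<\eta$, the following coexist:*

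- *the pinned patterns of Theorem 2, for all $N\ge N_0$ and all $|\beta|<\eta$;*
- *the collapsed snaking of Theorem 3;*
- *for every $N\ge N_0$, collapsed snaking of hybrid states, whose plateau is flanked on each side by at least $N$ periods of the pattern.*

*(b) Let $r<r_*$. Then $\alpha_S<\alpha_*$. At each Maxwell point with $\alpha_S<\alpha<\alpha_*$ there is no ground pattern, and every LS has $v>V$. There is an even LS that minimizes $A$ globally, and its width diverges as $\alpha\uparrow\alpha_*$. Collapsed snaking occurs nowhere in $\alpha_*\le\alpha\le1/r$.*

*(c) If $r\le1/20$, then $\alpha_S=0$. No pattern–uniform Maxwell point then exists for any $\alpha>0$.*

*Proof. The threshold.* At $h=0$, the BD transition is the curve $b=(1+s)^2/2$. The action increases with $s$ along this curve, so (P) holds on it exactly for $s\ge s_*$, for some $s_*\le1$.

To bound $s_*$ from below, take $w=1+\tanh(x/\ell)$ with optimal $p$. Then

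$$
A=\frac{2s^2}{3\ell}+\frac{b\ell}3-\iint e^{-|x-x'|}\,\frac{w'(x)}2\,\frac{w'(x')}2\,dx\,dx' .
$$

The function $w'/2$ is a probability density. Under it, the mean of $|x-x'|$ is $\frac12\int\operatorname{sech}^2(x/\ell)\,dx=\ell$. By Jensen's inequality, the double integral is at least $e^{-\ell}$. For $s=0.551$ and $\ell=0.4$ we get $A<0.667-0.670<0$. Hence $s_*>0.551$.

By Lemma 2(c), a ground lap exists at $(s_*,b_*)$, where $b_*=(1+s_*)^2/2$. In particular $s_*<1$. Define

$$
r_*=\frac{s_*}{1+b_*}=\frac{2s_*}{3+2s_*+s_*^2}.
$$

The last expression increases with $s_*$ on $(0,1)$, so $1/4<r_*<1/3$.

Now fix $r$ and let $(s,b)=(r\alpha_*,\alpha_*-1)$, so that $r=s/(1+b)$. Both $(s,b)$ and $(s_*,b_*)$ satisfy (P) and carry a ground lap. Lowering $s$ or $b$ makes the action of a ground lap negative. So neither point lies componentwise below the other unless they coincide. Three cases remain:

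- $s>s_*$ and $b<b_*$. Then $r>r_*$ and $\mu_M(\alpha_*)<4r$.
- $(s,b)=(s_*,b_*)$. Then $r=r_*$ and $\mu_M(\alpha_*)=4r$.
- $s<s_*$ and $b>b_*$. Then $r<r_*$ and $\mu_M(\alpha_*)>4r$.

Theorem 1 now gives the criterion for a triple point.

*Part (a).* By monotonicity, $\mu_M<4r$ for all $\alpha\le\alpha_*$, so Theorem 1(a) applies. Theorems 2 and 3(a), used at $\alpha_*$, give the first two families. The hybrid states are constructed in Appendix C.3.

*Part (b).* Continuity gives $\alpha_S<\alpha_*$, and monotonicity gives $\mu_M\ge4r$ on $(\alpha_S,1/r]$. We apply Lemma 4 and Theorems 1(b) and 3(b). By Lemma 2(b), along any sequence $\alpha\uparrow\alpha_*$ the halves of the zero-action LSs subconverge to a ground lap at $\alpha_*$. That lap is a front, so the length of the set where $u>0$ diverges.

*Part (c).* In (8) take $\mu=4r$ and
$$\phi=a\big(\cos kx+\sqrt{2/5}\,\cos2kx\big),\qquad k=k_T/\sqrt2 .$$
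Both modes have $t\in[1/2,2]$, so $D\le9r/2$ on them. The mean of the integrand is at most

$$
1.575\,r\,a^2-\tfrac34\sqrt{2/5}\,|U|\,a^3+0.25875\,a^4 .
$$

This is negative for some $a$ if $U^2>7.245\,r$. Since $3U^2\ge1+2r$, that holds for $r\le1/20$. Hence $\mu_M>4r$ for all $\alpha\in(0,1/r)$. ∎

## 7. Discussion and conclusions

We have classified the Maxwell points of the FHN model in the Turing range. Where the Maxwell curve differs from the Turing line, there are four possibilities.

| | $0<\mu_M<4r$ | $\mu_M\ge4r$ |
|---|---|---|
| $\alpha<\alpha_*$ | pattern–uniform coexistence | zero-action LS, no ground pattern |
| $\alpha>\alpha_*$ | collapsed snaking | no collapsed snaking |

As $\alpha$ increases to $1/r$, the system can only move down or to the right in this table. Which move comes first depends only on whether $\delta\sqrt\varepsilon$ exceeds $r_*$.

The bifurcation diagrams of [1] have $r\ge0.4$. They lie in the range where the passage is direct, and Theorem 4(a) proves that patterned, plateau and hybrid states coexist there. The direct passage fails for $\varepsilon\delta^2\le1/16$, which for $\varepsilon=1$ is a diffusion ratio of only $16$.

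Some parts of the numerical picture remain unproved.

- We do not show that the pinned states join into two connected snaking curves.
- We do not analyze the necking bifurcations. In [1] they occur near $\alpha=1.06$, before the change of ground state at $\alpha_*$.
- Away from $\alpha_*$ and $\alpha_S$, pinning is reduced to the existence of one LS at the Maxwell point, but is not proved unconditionally.
- We do not determine stability along the collapsed branches.

Finally, for $r<r_*$ our results do not exclude snaking in the strip $0<\mu<4r$, away from the Maxwell curve.

## Appendix A. Compactness and local minimizers

**A.1. A priori bounds.** Consider a solution that is bounded on $\mathbb R$. The maximum principle gives $\sup|z|\le\sup|w|$. At a maximum of $|w|$, attained by the solution or by a limit of its translates, (2) gives $wG'(w)\le2w^2$. Hence $w$, $z$ and their derivatives are bounded, locally uniformly in the parameters. The same holds on intervals of length at least one, when $p=0$ and $w$ is bounded at the ends.

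On a lap of such a solution $z$ is monotone, so $\int|p|$ and $\int|pw'|$ are uniformly bounded. An upper bound on the action of the lap therefore bounds the integral (6).

**A.2. Proof of Lemma 2.** (a) We have

$$
A_\Lambda[q_n]-A_{\Lambda_n}[q_n]=\tfrac{s^2-s_n^2}2\int w_n'^2+\tfrac{b-b_n}4\int w_n^2(w_n-2)^2+\tfrac{h-h_n}2\int w_n^2 .
$$

By A.1 the first two terms tend to zero. The third tends to zero if $h>0$, and is nonpositive if $h=0$. So $\limsup A_\Lambda[q_n]\le0$.

A subsequence converges locally to a solution $q$, which is an arc on the limiting interval by Fatou's lemma. At an infinite end, cut $q_n$ at a distant point where $q$ is close to a well. The discarded piece can be joined to the axis at arbitrarily small cost, so by (P) its action is at least $-o(1)$. Thus $A[q]\le0$, and equality follows from (P).

(b) By (4) and (5), there is $\rho>0$ such that a lap with $|w|\le\rho$ throughout, or with $|w-2|\le\rho$ throughout, has positive action. Translate $q_n$ so that $w_n(0)$ lies outside both ranges.

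We have $\frac{s^2}2w'^2-pw'\ge-p^2/(2s^2)$. By Poincaré's inequality, laps of length at most $\pi s$ also have positive action. So the limit has positive length and $G(w(0))>0$. Its action is zero, so $p\not\equiv0$.

The limiting $p$ does not change sign. An interior zero would split $q$ into two arcs of zero action, so $w'=0$ there. Then $p$ would be odd about that point, which is impossible. Hence $q$ is a lap.

(c) At $\Lambda_n$ some compactly supported path has negative action. Minimize $A$ among arcs on a fixed interval containing its support. A minimizer exists, since $-\int pw'=\int wp'$ and $G$ is quartic. It has $w'=p=0$ at both ends, so it extends to a periodic solution. One of its laps has negative action, and (b) applies. ∎

**A.3. Proof of Lemma 3.** This is Jacobi's classical argument. Write nearby paths as $q+\chi$, composed with a reparametrization that lengthens a fixed subinterval of $(x_0,x_1)$ by $T$. If $x_0=-\infty$ we take $T=0$.

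The second variation in $(\chi,T)$ is nonnegative on $[x_0,x_2]$. By (5), it is coercive up to a compact term. A null vector for $[x_0,x_1]$, extended by $\chi=0$, is a null vector for $[x_0,x_2]$. It gives a solution of the linearized equations that vanishes at $x_0$ and equals $-Tq'$ on $[x_1,x_2]$. By uniqueness it equals $-Tq'$ everywhere.

Since $H=0$ and $G\ge0$, the derivative $q'$ never vanishes. Hence $T=0$ and $\chi=0$. The second variation on $[x_0,x_1]$ is therefore positive definite. The analytic implicit function theorem and the first variation formula give the result. ∎

## Appendix B. Proof of Theorem 2

**B.1. Minimal patterned fronts.** We work at the Maxwell point. Let $f_0$ be the infimum of $A$ over arcs from $O$ to an axis point of a ground pattern.

For a path from $O$ that converges to a ground pattern, define the total action as the limit of the action up to its successive axis crossings. It is at least $f_0$. When it equals $f_0$, we call the path a *minimal front*. A minimal front minimizes $A$ between any two of its points, and from $O$ to any of them. So it is an orbit of $W^u(O)$.

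To construct one, take fixed-duration minimizers $q_n$ with actions tending to $f_0$. Extend them by $O$ on the left and by the ground pattern on the right. They are uniformly Lipschitz by A.1. Translate them so that $|q_n|$ first reaches a small fixed value at $x=0$.

By lower semicontinuity, a local limit $q$ minimizes $A$ between any two of its points, with free duration. It is therefore a nonzero bounded solution with $H=0$, and it lies in $W^u(O)$. Since arcs have nonnegative action, the actions of its laps sum to at most $f_0$.

The solution $q$ has no last, infinite lap. By minimality the action along such a lap would be bounded. By A.1 the lap would tend to a well, near which $p$ oscillates.

So the actions of successive laps tend to zero. By Lemma 2(a), every solution in the $\omega$-limit set of $q$ is a ground pattern or a well. This set is connected, so by Theorem 1(a) it is a single pattern or a single well.

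Suppose it is a well. Then $q$ is an arc, and $A[q]>0$ by Theorem 1(a). The remainder of $q_n$ leads from near that well to a ground pattern, and costs at least $f_0-o(1)$. For the well $O'$ this uses the symmetry $(w,p)\mapsto(2-w,-p)$. We obtain $f_0\ge A[q]+f_0$, a contradiction. Hence $q$ is a minimal front.

Parametrize the nonzero orbits of $W^u(O)$ by $\varphi\in S^1$, and let $\mathcal M$ be the set of minimal fronts. The same argument, applied to a sequence in $\mathcal M$, shows that $\mathcal M$ is closed. By hypothesis $\mathcal M\ne S^1$.

Convergence to the limiting pattern is locally uniform on $\mathcal M$. Otherwise there are $\varphi_n\to\varphi$ and $x_n\to\infty$ such that the state of $q_{\varphi_n}$ at $x_n$ lies at a fixed small distance from the limiting pattern of $q_\varphi$. All total actions equal $f_0$, so the laps near $x_n$ have action tending to zero. The translates then converge to a ground pattern or a well. Neither lies at that distance, which is a contradiction.

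**B.2. Reduction to a chain.** Let $K$ be a component of $\mathcal M$. It is a point or a closed subarc of $S^1$, and its fronts converge uniformly to one ground pattern $\gamma$.

The pattern $\gamma$ minimizes $A$ between any two of its points, because loops have $A\ge0$. So Lemma 3 gives analytic actions $S_i(t,t')$, with period two in $i$, for laps near those of $\gamma$. Here $t,t'\in[-\rho,\rho]$ are the displacements of the ends along the axis. For small $\rho$, Theorem 1(a) shows that at the Maxwell point

$$
S_i\ge0,\quad\text{with equality only at }(0,0). \tag{11}
$$

Choose an axis crossing of the fronts in $K$ that depends continuously on $\varphi$. We take it so late that all subsequent laps are those described by the $S_i$, with displacements below $\rho/2$.

By Lemma 3, the displacement $t_0$ of this crossing is a local coordinate on $S^1$ at each point of $K$. Since $K$ is a component of a proper closed set, it lies in a slightly larger closed subarc $K'$ whose ends are outside $\mathcal M$. If $K'$ is close enough to $K$, then $t_0$ maps it diffeomorphically onto an interval $I$. Moreover, all minimal fronts in $K'$ have subsequent displacements below $\rho$.

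Let $f(t_0)$ be the action from $O$ to this crossing. By Lemma 3, $f$ and the $S_i$ are also defined for nearby parameters. We minimize

$$
\Phi_N(t)=f(t_0)+\sum_{i=0}^{N-1}S_i(t_i,t_{i+1})\qquad\text{on }I\times[-\rho,\rho]^N .
$$

**B.3. Minimizers are interior.** We claim that this holds for all large $N$ and all parameters near the Maxwell point. Otherwise there are $N_n\to\infty$, parameters tending to the Maxwell point, and minimizers that touch the boundary at some index $i_n$.

Replacing $k$ consecutive variables by zero shows that any $k$ consecutive terms $S_i$ sum to at most $C+k\,o(1)$ as $n\to\infty$. Hence every pointwise limit of shifted minimizers has $\sum S_i<\infty$. By (11), it tends to zero at its infinite ends. It is also minimal under changes of finitely many variables.

If $i_n\to\infty$, shift by $i_n$. Replacing the limit by zero on longer and longer windows gives $\sum S_i=0$. So the limit vanishes identically, although one of its entries has modulus $\rho$. This is a contradiction.

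If $i_n$ stays bounded, do not shift. Replace longer and longer initial parts of the limit by those of a front in $K$. This gives $f(t_0)+\sum S_i\le f_0$. So the limit describes a minimal front in $K'$. It then has $t_0$ in the interior of $I$ and all $|t_i|<\rho$, again a contradiction.

**B.4. Conclusion.** At an interior minimizer, the gradient formula of Lemma 3 shows that $w'$ is continuous at each junction and vanishes at the last crossing. Since $H=0$ and the direction of crossing agrees, $p'$ is continuous too. Reversal about the last crossing gives an even LS with $N$ periods.

Every $H^1$-close path crosses the axis near the same transversal crossings. By Lemma 3, each of its two halves has action at least $\min\Phi_N$. The LS is therefore a local minimizer, and Lemma 1 gives its stability. ∎

## Appendix C. Uniform fronts and collapsed snaking

**C.1. The front.** Let $h=0$ and $\alpha\ge\alpha_*$. Minimize $A$ over $H^1$ paths on $(-\infty,0]$ with $w(0)=1$.

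A piece that begins and ends on $w=1$ forms a loop with its mirror image, so it has $A\ge0$. We may therefore stop each path when it first meets $w=1$, and assume $w\le1$. By (5) and (9), $A$ is then coercive and weakly lower semicontinuous, since the boundary term is linear in $p(0)$. Minimizers exist, and their final values $p(0)$ form a compact set. Choose a minimizer with the largest final value $p_0$.

It satisfies $p'(0)=0$, and $w'(0)\ne0$ because $H=0$. With its mirror image it forms a front from $O$ to $O'$. This front is minimizing, since every competitor crosses $w=1$.

Lemma 3 gives an analytic action $\psi(p)$ from $O$ to $(1,p)$, with a minimum at $p_0$. By the maximality of $p_0$, $\psi$ is not constant. Hence $\psi'$ changes sign at $p_0$.

On the section $\{w=1,\ H=0\}$, with coordinates $(p,p')$, the manifold $W^u(O)$ contains the curve

$$
F:=p'-\psi'(p)=0 .
$$

The stable manifold $W^s(O')$ contains the mirror curve $p'=-\psi'(p)$, on which $F=-2\psi'$. We have obtained the following property.

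(X) *There is a compact interval of orbits of $W^s(O')$ that cross the section transversally, in the domain of $F$, such that $F$ has opposite signs at its two ends.*

By Lemma 3, $F$ is also defined for nearby parameters. Property (X) therefore persists under small changes of $\alpha$ at $h=0$.

**C.2. Property (X) implies collapsed snaking.** The mechanism is that of [4], with a sign change in place of transversality. Fix $\alpha$ with $0<\mu<4r$ at $h=0$, and let $h$ vary near zero.

Near the continuation of $O'$, choose smooth coordinates $(\zeta_s,\zeta_u)\in\mathbb C^2$ that straighten the local invariant manifolds and are exchanged by reversal. Then

$$
\zeta_s'=\big(-\lambda+i\omega+O(|\zeta_s|+|\zeta_u|+|h|)\big)\,\zeta_s, \tag{12}
$$

and $\zeta_u$ satisfies the reversed equation.

Symmetric points have $w'=p=0$, that is $\zeta_s=\zeta_u=\zeta$. At such a point

$$
H=-2h+Q(\zeta)+O(h^2+|h||\zeta|^2+|\zeta|^3).
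$$

Here $Q$ is the indefinite form $\frac12p'^2-\frac{\theta^2}2(w-2)^2$ written in the coordinate $\zeta$. The equation $H=0$ therefore determines

$$
h=\tfrac12Q(\zeta)+O(|\zeta|^3). \tag{13}
$$

Write $\zeta=e^{(-\lambda+i\omega)L+i\varphi}$, and follow the resulting even solution backwards until $|\zeta_s|$ reaches a small fixed radius. On the way $|\zeta_s|$ grows and $|\zeta_u|$ decays exponentially, so the error in (12) has a bounded integral. The exit time is thus $L+O(1)$. The continuously lifted argument of $\zeta_s$ at exit is $\vartheta=\varphi+O(1)$. As $L\to\infty$, the exit point approaches $W^s(O')$ uniformly.

The orbits in (X) correspond to an interval $[\vartheta_1,\vartheta_2]$. When $\vartheta$ lies in this interval and $L\ge L_0$, continue the solution to the section and evaluate $F$. The result has fixed, opposite signs for $\vartheta$ near $\vartheta_1$ and near $\vartheta_2$.

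By a cutoff in $\vartheta$, extend this function without new zeros to a continuous function on a half-strip $L\ge L_0$, $|\varphi|\le C$. For large $C$ it has opposite signs on the two long sides. Its zero set therefore contains an unbounded connected set. Each zero is an even solution in $W^u(O)$, that is, an LS.

Along this set, $\arg\zeta=\omega L+\varphi$ takes all large values. By (13), $\beta=hU$ is $O(e^{-2\lambda L})$ and takes both signs for arbitrarily large $L$. The set also meets the curves $h=0$, which cross the strip at bounded intervals. This proves Theorem 3(a). ∎

**C.3. Hybrid states.** At the triple point the laps of $\gamma$ are mirror symmetric. Append to $\Phi_N$ a final term $\tilde S(t_N,t_{N+1})$. It is the action of the next half lap, from the axis to the line $w=1$, and $t_{N+1}$ is the displacement of $p$ on that line.

A half lap forms an arc with its mirror image, so $\tilde S$ satisfies (11). The argument of B.3 applies without change. For $h=0$, $\alpha$ near $\alpha_*$ and $N\ge N_0$, all minimizers are interior, and the neighborhood is independent of $N$.

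Choose a minimizer with the largest $t_{N+1}$. It ends with $p'=0$. With its mirror image it forms a locally minimizing front from $O$ to $O'$, which contains at least $N$ periods of the pattern.

The corresponding function $\psi$ has a local minimum. It is not constant, since nearby orbits would then give minimizers with larger $t_{N+1}$. So (X) holds for this front, and C.2 gives the hybrid branches of Theorem 4(a). ∎
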